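\documentclass[12pt]{amsart}

\usepackage[margin=3 cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Common singular components for ergodic Jacobi matrices]{Common singular components of spectral measures for ergodic Jacobi matrices: the exact scaling law}
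\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the density of states of an ergodic Jacobi operator scales at the energies where the singular spectral measures of independent realizations fail to be disjoint. Its mass halves along a sequence of scales with square summable ratios, and every such sequence compatible with the Thouless formula occurs. This gives the optimal continuity condition on the density of states for mutual singularity, with no assumption on the Lyapunov exponent.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\mathcal F,\PP)$, and let $a:\Omega\to\mathbb C$ and $b:\Omega\to\R$ be bounded and measurable with $\log\abs a\in L^1$. With $a_n=a(T^n\omega)$ and $b_n=b(T^n\omega)$, these data define the ergodic Jacobi operators
\begin{equation} \label{eq_H}
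(H_\omega\psi)_n=a_n\psi_{n+1}+\overline{a_{n-1}}\psi_{n-1}+b_n\psi_n
\end{equation}
on $l^2(\Z)$. The Schr\"odinger case is $a\equiv1$; in general $\abs a$ need not be bounded below. Write $\mu^{mn}_\omega$ for the matrix elements of the spectral resolution of $H_\omega$. Almost surely, every spectral measure is absolutely continuous with respect to $\mu_\omega:=\mu^{00}_\omega+\mu^{11}_\omega$, whose singular part we denote by $\mu_{\omega,s}$. Let $N:=\EE\mu^{00}_\omega$ be the density of states measure, $L$ the Lyapunov exponent, and $I_\eps(E):=[E-\eps,E+\eps]$.

Marx \cite{Marx} proved that for a.e.\ pair $(\omega,\omega')$ the measures $\mu_{\omega,s}$ and $\mu_{\omega',s}$ are mutually singular on $\{L>0\}$. For Schr\"odinger operators this goes back to Deift and Simon \cite{DS}, and it was combined with Aubry duality in \cite{GJLS}. Wang, Zhang and Zhou \cite{WZZ}, following Simon \cite{Scap}, recently showed that on $\{L>0\}$ the measure $\mu_\omega$ is a.s.\ carried by a set of zero capacity. These results do not address energies with $L(E)=0$.

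We treat all energies. Call a sequence of positive numbers $(\delta_k)$ \emph{admissible} if
\begin{equation} \label{eq_adm}
\sum_k\Big(\frac{\delta_{k+1}}{\delta_k}\Big)^2<\infty
\qquad\text{and}\qquad
\sum_k2^{-k}\log\frac1{\delta_k}<\infty .
\end{equation}
Say that $N$ is \emph{dyadic at $E$ with scales $(\delta_k)$} if there is $C\in(0,\infty)$ such that, as $k\to\infty$,
\begin{equation} \label{eq_dyadic}
N(I_\eps(E))=(C+o(1))\,2^{-k}\quad\text{uniformly for } 2\delta_k\le\eps\le\delta_{k-1}/2 .
\end{equation}
Our main result is the following.

\begin{theorem} \label{thm_main}
For every family \eqref{eq_H} there is a Borel set $\fS\subseteq\{L=0\}$ of zero Lebesgue measure with the following properties.
\begin{itemize}
\item[(i)] If $\nu$ is a singular measure with $\nu(\fS)=0$, then $\mu_\omega\perp\nu$ a.s. In particular, $\mu_{\omega,s}$ and $\mu_{\omega',s}$ are mutually singular on $\R\setminus\fS$ for a.e.\ $(\omega,\omega')$.
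\item[(ii)] $N|_\fS\ll\mu_{\omega,s}$ a.s.
\item[(iii)] At every $E\in\fS$, the measure $N$ is dyadic with admissible scales.
\end{itemize}
\end{theorem}

Parts (i) and (ii) identify $N|_\fS$ as the common part of the singular spectral measures, and they contain the theorem of \cite{Marx}. The substance is (iii). It cannot be strengthened by any further restriction on the scales:

\begin{theorem} \label{thm_converse}
{\rm(a)} For every admissible $(\delta_k)$ there is a limit-periodic family \eqref{eq_H} such that $N$ is singular continuous, every $\mu_\omega$ is equivalent to $N$, and at $N$-a.e.\ $E$ the measure $N$ is dyadic with scales $(\kappa(E)\delta_k)$ for some $\kappa(E)>0$.

{\rm(b)} For every $\gamma>1/2$ there is an ergodic Schr\"odinger operator with a two-valued potential such that, on a subset of $\fS$ of positive $N$-measure, the scales satisfy $\delta_{k+1}/\delta_k\ge k^{-\gamma}$ for all large $k$.
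\end{theorem}

As a consequence, mutual singularity holds on the set of all $E$ with
\begin{equation} \label{eq_log4}
\limsup_{\eps\to0}\ \frac{\log N(I_\eps(E))}{\log\eps}\,\log\log\frac1\eps\;>\;\log4 ,
\end{equation}
and the constant $\log4$ is optimal, even for Schr\"odinger operators.

\begin{remark}
For a given family, (iii) is only a necessary condition for $E\in\fS$. Within the Schr\"odinger class we show that the exponent $2$ in \eqref{eq_adm} is optimal, but not that every admissible sequence occurs.
\end{remark}

Sec.~\ref{sec_proof} proves Theorem \ref{thm_main}. On $\fS$ there are solutions of stationary modulus, and nearby energies have nearly the same modulus. After rescaling we obtain a canonical system whose solutions have exactly the same modulus. A conservation law shows that this is possible for at most two energies (Proposition \ref{prop_limit}), which gives the halving. Each halving leaves a step of size $\delta_{k+1}/\delta_k$ in the ergodic averages of a squared solution, and these steps are square summable (Proposition \ref{prop_scales}). Sec.~\ref{sec_converse} proves Theorem \ref{thm_converse}. Sec.~\ref{sec_appl} derives \eqref{eq_log4} and an exact series test.

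Several tools are borrowed. Linking length and energy scales through the Gram determinant of two solutions comes from subordinacy theory \cite{JL,KKL}. Rescaled canonical systems are used for universality limits in \cite{ELS}. Our examples are hierarchical tunneling models in the spirit of \cite{JMS}, and the equivalence of their spectral measures rests on the mechanism of Kakutani's theorem \cite{Kak}.

\section{Proof of the Main Theorem} \label{sec_proof}

After a diagonal unitary we may assume $a>0$. We need one half of the Thouless formula. For $\im z>0$, the corner entry of the resolvent of the restriction $H_{[1,n]}$ has modulus $a_1\cdots a_{n-1}/\abs{\det(H_{[1,n]}-z)}\le1/\im z$. Letting $n\to\infty$ and then $\im z\to0$ gives
\begin{equation} \label{eq_thouless}
\int\log\abs{E-E'}\,\ud N(E')\ge\EE\log a>-\infty,\qquad E\in\R .
\end{equation}
In particular $N$ has no atoms.

Set $\rho^{mn}_\omega(E):=\lim_{\eps\to0}\mu^{mn}_\omega(I_\eps(E))/N(I_\eps(E))$ if these limits exist and are finite for all $m,n$, and $\rho_\omega(E):=0$ otherwise. This is jointly measurable, and $\rho^{mn}_{T\omega}=\rho^{m+1,n+1}_\omega$. By the differentiation theorem for measures, $\rho^{mn}_\omega\ud N$ is the $N$-absolutely continuous part of $\mu^{mn}_\omega$, and the remaining part does not charge $\{\rho_\omega\neq0\}$.

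Fix a Borel set $\Sigma$ of zero Lebesgue measure carrying the singular part of $N$. By the Kac--Gilbert theorem \cite[Theorem 3.1]{Skac}, the singular spectrum of a whole-line Jacobi operator is simple. Hence for a.e.\ $\omega$ and $N$-a.e.\ $E\in\Sigma$,
\begin{equation} \label{eq_rank}
\rho^{mn}_\omega(E)=u^E_mu^E_n
\end{equation}
for a real, possibly zero, solution $u^E$ of $H_\omega u=Eu$. We fix its sign measurably. The function $c(E):=\EE\rho^{00}_\omega(E)$ is at most $1$ for $N$-a.e.\ $E$. Define
\[
\fS:=\{E\in\Sigma:0<c(E)\le1\}.
\]
We shall discard $N$-null subsets of $\fS$ freely; this does not affect the next proof.

\begin{proof}[Proof of Theorem \ref{thm_main} {\rm(i), (ii)}]
Write $\nu=\nu_1+\nu_2$ with $\nu_1\perp N$ and $\nu_2\ll N$. A fixed $N$-null set is a.s.\ $\mu_\omega$-null, so $\mu_\omega\perp\nu_1$ a.s. The measure $\nu_2$ is carried by $\Sigma\setminus\fS$, where a.s.\ $\rho_\omega=0$ $N$-a.e. So $\mu_\omega\perp\nu_2$ a.s. Taking $\nu=\mu_{\omega',s}|_{\R\setminus\fS}$ and using Fubini completes (i).

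For $E\in\fS$ the invariant event $\{\rho_\omega(E)\ne0\}$ has probability one. A nonzero solution has $u_0^2+u_1^2>0$, which gives (ii). Moreover $(u^E_n)^2+(u^E_{n+1})^2$ is a positive stationary sequence, so by recurrence it neither grows nor decays exponentially. Oseledets' theorem then gives $L=0$ $N$-a.e.\ on $\fS$.
\end{proof}

We turn to (iii). Put
\[
A_n(E):=\frac1n\sum_{m=1}^n(u^E_m)^2,\qquad
\beta_i(E):=\max_{2^i\le n\le2^{i+1}}\abs{A_n(E)-A_{2^i}(E)} .
\]
The $A_n(E)$ are ergodic averages of an $L^1$ function. For such averages the oscillation operator $(\sum_i\beta_i^2)^{1/2}$ is of weak type $(1,1)$ \cite{JKRW}, so it is finite a.s. Below, $P_A$ is the spectral projection of $H_\omega$ onto $A$.

\begin{lemma} \label{lem_typical}
For $\PP\times N$-a.e.\ $(\omega,E_0)\in\Omega\times\fS$ there is a Borel set $K\ni E_0$ such that, with $u:=u^{E_0}$ and $I_\eps:=I_\eps(E_0)$, the following hold.
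\begin{itemize}
\item[(A)] $\ud\mu^{mn}_\omega=u^E_mu^E_n\,\ud N$ on $K$, and $N(K\cap I_\eps)/N(I_\eps)\to1$ as $\eps\to0$.
\item[(B)] The averages of $u_m^2$ over $[1,n]$ and over $[-n,0]$ tend to $c(E_0)$, and
\[
\sup_{n\ge1}\frac1n\sum_{\abs m\le n}\abs{(u^E_m)^2-u_m^2}\to0\quad\text{as }E\to E_0,\ E\in K .
\]
\item[(C)] Let $R>0$ and $\ell=1/N(I_\eps)$. As $\eps\to0$ we have $\norm{P_{I_\eps\setminus K}f}^2=o(\ell)$, uniformly over $f$ with $\abs f\le R\abs u1_{[-R\ell,R\ell]}$.
\item[(D)] $\sum_i\beta_i(E_0)^2<\infty$, and for every $M$,
\[
\sum_i2^i\int_{\{E\in K:\,N([E_0,E])\le M2^{-i}\}}\beta_i(E)^2\,\ud N(E)<\infty ,
\]
where $[E_0,E]$ is the interval between $E_0$ and $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose functions $\rho_j(\omega,E)$, constant in $E$ on the cells of a finite partition of $\R$ into intervals, with $\norm{\rho^{00}-\rho_j}_{L^1(\PP\times N)}\le4^{-j}$. Let $K_r(\omega)$ be the set of $E\in\fS$ at which \eqref{eq_rank} holds with a nonzero solution, $\sum_i\beta_i(E)^2\le r$, and
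\[
\sup_{n\ge1}\frac1n\sum_{\abs m\le n}\abs{\rho^{00}-\rho_j}(T^m\omega,E)\le2^{-j}\quad\text{for all }j\ge r .
\]
These sets are jointly measurable. By the maximal ergodic theorem and Borel--Cantelli, they exhaust almost all of $\Omega\times\fS$ as $r\to\infty$. We check the claims with $K=K_r(\omega)$, for a.e.\ pair with $E_0\in K$.

Property (A) is the density theorem. Property (B) follows from Birkhoff's theorem and the last display, if $E_0$ is not an endpoint of a cell. The second sum in (D) has integral at most $2Mr$ with respect to $\ud N(E_0)$.

For (C), write
\[
\frac{\mu^{nn}_\omega(I_\eps\setminus K)}{N(I_\eps)}
=\Big[\frac{\mu^{nn}_\omega(I_\eps)}{N(I_\eps)}-u_n^2\Big]
+\Big[u_n^2-\frac1{N(I_\eps)}\int_{K\cap I_\eps}(u^E_n)^2\ud N\Big].
\]
By (A) and (B), the modulus of the second bracket has average $o(1)$ over $\abs n\le R\ell$. For the first, apply Birkhoff's theorem to the functions
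\[
\min\Big\{1,\sup_{\eps<1/j}\big|\mu^{00}_\omega(I_\eps)/N(I_\eps)-\rho^{00}_\omega(E_0)\big|\Big\},
\]
whose means tend to $0$ as $j\to\infty$. We obtain a set $F$ containing all but $o(\ell)$ of the sites $\abs n\le R\ell$, with $\sum_{n\in F}\mu_\omega^{nn}(I_\eps\setminus K)=o(1)$. Thus $P_{I_\eps\setminus K}1_F$ has Hilbert--Schmidt norm $o(1)$. Finally $\norm f^2=O(\ell)$, and $\norm{f-1_Ff}^2=o(\ell)$ by Birkhoff's theorem for $u_0^21_{\{u_0^2>j\}}$, $j\in\mathbb N$.
\end{proof}

Fix such a pair $(\omega,E_0)$ and drop $\omega$ from the notation. Multiplying $N$ by $c(E_0)$ and dividing all $u^E$ by $c(E_0)^{1/2}$, we may assume that $u_n^2$ has mean $1$. Throughout,
\[
\ell=\ell(\eps):=1/N(I_\eps)\to\infty\qquad(\eps\to0).
\]
A \emph{window} is a finite interval $J\subset\Z$, and $\norm\cdot_J$ is the norm of $l^2(J)$. For a bounded real interval $X$, we also write $\ell X$ for the window $\ell X\cap\Z$. By (B), for each $M$,
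\begin{equation} \label{eq_mass}
\norm{u^E}^2_{\ell X}=(\abs X+o(1))\ell,\qquad
\big\lVert\abs{u^E}-\abs u\big\rVert^2_{\ell X}=o(\ell),
\end{equation}
uniformly in $X\subset[-M,M]$ and $E\in K\cap I_{M\eps}$. In particular a single site contributes $o(\ell)$.

Let $W_n(f,g):=a_n(f_ng_{n+1}-f_{n+1}g_n)$, and let $v$ be a real solution at energy $E_0$ with $W_n(u,v)=1$. Define $D(J)\ge0$ by
\[
D(J)^2:=\norm u_J^2\norm v_J^2-\ip uv_J^2=\sum_{m<n\text{ in }J}(u_mv_n-u_nv_m)^2 .
\]
It increases with $J$ and does not depend on the choice of $v$.

\begin{lemma} \label{lem_D}
{\rm(a)} $\sum_{n\in J}\mu^{nn}(I_\eps)\le2+\eps^2D(J)^2$.

{\rm(b)} Let $J_-,\Lambda,J_+$ be consecutive windows with $D(J_\pm)>0$. There is $\varphi$, supported on their union and equal to $u$ on $\Lambda$, with
\[
\norm\varphi_{J_\pm}\le2\norm u_{J_\pm},\qquad
\norm{(H-E_0)\varphi}^2=\sum_\pm\norm u^2_{J_\pm}/D(J_\pm)^2 .
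\]
\end{lemma}

\begin{proof}
Put $(V_Jg)_n:=\sum_{m\in J,\,m<n}(u_mv_n-u_nv_m)g_m$. Then $(H-E_0)V_Jg=1_Jg$, and $V_J$ has Hilbert--Schmidt norm $D(J)$ on $l^2(J)$.

(a) For any $f$, the restriction of $f-V_J(H-E_0)f$ to $J$ lies in the span of $u$ and $v$. Let $Q$ be the orthogonal projection of $l^2(J)$ onto this span. Then $\norm{Q1_JP_{I_\eps}}^2_{HS}\le2$ and $\norm{(1-Q)1_JP_{I_\eps}}_{HS}\le\eps D(J)$.

(b) Let $g\in l^2(J_+)$ have minimal norm subject to $\ip gu=0$ and $\ip gv=1$. Then $\norm g=\norm u_{J_+}/D(J_+)$. The sequence $u+V_{J_+}g$ equals $u$ to the left of $J_+$ and vanishes to its right. Treat $J_-$ symmetrically.
\end{proof}

\begin{lemma} \label{lem_doubling}
For all small $\eps$ the following hold.
\begin{itemize}
\item[(a)] $\eps^2D(\ell X)^2\ge\abs X-2-o(1)$ for any fixed $X$.
\item[(b)] $N(I_\eps)\le1600\,N(I_{\eps/2})$.
\item[(c)] If $X_-,X,X_+$ are fixed consecutive intervals of equal length $s<1/40$, then $\min_\pm\eps D(\ell X_\pm)<3$.
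\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem_D}(a), (A) and \eqref{eq_mass}.

Let $X_-,X,X_+$ be consecutive intervals of any common length $s$, and suppose that $\eta\le\eps$ satisfies $\eta D(\ell X_\pm)\ge3$. Take $\varphi$ from Lemma \ref{lem_D}(b) and $f=u1_{\ell X}$. Up to factors $1+o(1)$,
\[
\ip f\varphi=\norm f^2=s\ell,\qquad\norm\varphi^2\le9s\ell,\qquad\norm{(1-P_{I_\eta})\varphi}^2\le2s\ell/9 .
\]
Hence $\norm{P_{I_\eta}f}^2\ge s\ell/33$. On the other hand (A), (C) and \eqref{eq_mass} give
\[
\norm{P_{I_\eta}f}^2=\int_{K\cap I_\eta}\ip f{u^E}^2\ud N+o(\ell)\le(s\ell)^2N(I_\eta)+o(\ell).
\]
So $N(I_\eta)\ge N(I_\eps)/(40s)$. By (a) we may take $s=40$ and $\eta=\eps/2$, which proves (b). For $s<1/40$ and $\eta=\eps$ the inequality is false, which proves (c).
\end{proof}

By (b), property (C) also holds for $P_{I_{M\eps}\setminus K}$ with any fixed $M$. So if $f$ is as in (C), $\norm\varphi^2=O(\ell)$ and $\norm{(H-E_0)\varphi}^2=O(\eps^2\ell)$, with $\varphi$ finitely supported, then
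\begin{equation} \label{eq_parseval}
\ip f\varphi=\int_{K\cap I_{M\eps}}\ip f{u^E}\ip{u^E}\varphi\,\ud N(E)+o(\ell)+O(\ell/M),
\end{equation}
where the last constant does not depend on $M$.

We now construct the scaling limits. Let $\eps$ run through a sequence tending to $0$, and let $X_0$ be a compact interval of positive length with $\eps D(\ell X_0)$ bounded. By Lemma \ref{lem_doubling}(c), along a subsequence such an $X_0$ exists inside any given open interval. Choose $v$ orthogonal to $u$ on $\ell X_0$, and put
\[
w_n:=(\ell^{-1/2}u_n,\ \eps\ell^{1/2}v_n)\in\R^2\setminus\{0\}.
\]
Then $\det\sum_Jw_nw_n^{\mathsf T}=\eps^2D(J)^2$ and $\sum_{\ell X_0}\abs{w_n}^2=O(1)$. Tile $\R$ by consecutive cells of lengths $\abs{w_n}^2$, with the first cell of $\ell X_0$ starting at $t=0$. Let $\xi^\eps(t):=w_n/\abs{w_n}$ on the $n$th cell.

For $E=E_0+\eps z\in K$, let $Y^\eps(t)$ be continuous, linear on cells, and equal to
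\[
\big(W_n(u^E,v),\ W_n(u,u^E)/(\eps\ell)\big)
\]
at the right end of the $n$th cell. Let $\cJ$ be the rotation by $\pi/2$. Using $W_n(f,g)-W_{n-1}(f,g)=f_n(Hg)_n-g_n(Hf)_n$, one checks that
\begin{equation} \label{eq_ode}
(Y^\eps)'=z\,(\xi^\eps\cdot Y^\eps)\,\cJ\xi^\eps,\qquad
w_n\cdot Y^\eps=\ell^{-1/2}u^E_n\ \text{ on the $n$th cell}.
\end{equation}
For $E=E_0$ this is the constant $Y_0:=(1,0)$.

Along a subsequence, the images of Lebesgue measure under $t\mapsto(t,\xi^\eps(t))$ converge vaguely to a measure $\Pi=\ud t\,\Pi_t(\ud\xi)$ on $\R\times S^1$. Define
\[
G(t):=\int\xi\xi^{\mathsf T}\,\Pi_t(\ud\xi),\qquad x(t):=\min X_0+\int_0^tG_{11},
\]
and $p:=\inf x$, $q:=\sup x$. By \eqref{eq_mass}, the cell containing $t$ belongs to the site $(x(t)+o(1))\ell$. Thus $X_0\subseteq[p,q]$, and Lemma \ref{lem_doubling}(a) gives
\begin{equation} \label{eq_nondeg}
\det\int_{t_1}^{t_2}G>0\quad\text{whenever }x(t_2)-x(t_1)>2 .
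\end{equation}
In particular $G$ has no constant null vector on $\R$. Otherwise $G$, having trace one, would be a constant rank one matrix with $G_{11}>0$, against \eqref{eq_nondeg}.

If $z$ stays bounded, so does $Y^\eps(0)$. Indeed, $\xi^\eps\cdot Y^\eps$ is locally bounded in $L^2$ by \eqref{eq_mass}. If $\abs{Y^\eps(0)}\to\infty$, a limit of $Y^\eps/\abs{Y^\eps(0)}$ would solve $Y'=z\cJ GY$ with $GY=0$, and would be a constant null vector.

Call $(z,Y)$ a \emph{limit pair} if it is a locally uniform subsequential limit of pairs $(z_\eps,Y^\eps)$ coming from energies in $K$. By \eqref{eq_ode} and (B), every limit pair satisfies
\begin{equation} \label{eq_modulus}
Y'=z\cJ GY,\qquad\abs{\xi\cdot Y(t)}=\abs{\xi_1}\quad\text{for $\Pi$-a.e.\ }(t,\xi).
\end{equation}
By Lemma \ref{lem_doubling}(b), along a further subsequence the images of $\ell N|_K$ under $E\mapsto(z,Y^\eps(0))$ converge vaguely to a measure $\tilde\sigma$. Its support consists of initial data of limit pairs. By (A), its $z$-marginal $\sigma$ is the vague limit of $\ell N(E_0+\eps\,\cdot)$, and $\sigma([-1,1])\ge1$.

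\begin{prop} \label{prop_limit}
The interval $[p,q]$ is bounded. The quantity $\eps D(\ell X)$ is bounded for compact $X\subset(p,q)$, and tends to $\infty$ if $p$ or $q$ is an interior point of $X$. Moreover, one of the following holds.
\begin{itemize}
\item[(I)] The only limit pairs are $(0,\pm Y_0)$. Then $\sigma(\{0\})=1/(q-p)$, and $\eps D(\ell X)\to0$ for compact $X\subset(p,q)$.
\item[(II)] The limit pairs are $(0,\pm Y_0)$ and $(z,\pm Y)$ for one $z\ne0$. Then $\sigma(\{0\})=\sigma(\{z\})=1/(q-p)$, and the second component of $Y(t)$ is $\pm z\dist(x(t),\{p,q\})$. With $h:=(p+q)/2$, there is a unique $t_*$ with $x(t_*)=h$. There are $S_-\neq S_+$ such that, $\Pi$-a.e., $\xi$ is parallel to $(1,S_-)$ where $p<x(t)<h$, and to $(1,S_+)$ where $h<x(t)<q$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: $q-p<\infty$.} Suppose that $\tilde\sigma$ gives mass $m>0$ to the set $\{(z,\pm Y(0))\}$. Take energies $E'\in K$ converging to this limit pair, a compact $X\subset(p,q)$, and $f=u^{E'}1_{\ell X}$. Bessel's inequality $\int_K\ip f{u^E}^2\ud N\le\norm f^2$ gives $m\abs X^2\le\abs X$ in the limit. Hence
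\begin{equation} \label{eq_bessel}
m\,(q-p)\le1 .
\end{equation}

If $\tilde\sigma$ has no atom, there are distinct limit pairs $(z_i,Y_i)$ converging to a limit pair $(z,Y)$. Divide $z_i-z$ and $Y_i-Y$ by $\abs{z_i-z}+\abs{Y_i(0)-Y(0)}$ and pass to a limit. We get $(\dot z,Z)\ne(0,0)$ with $Z'=z\cJ GZ+\dot z\cJ GY$. For $\Pi$-a.e.\ $(t,\xi)$, the convergent sequence $\xi\cdot Y_i(t)$ takes only the values $\pm\xi_1$, so it is eventually constant. Hence $GZ=0$. As $G$ has no constant null vector, $\dot z\neq0$. From $\det(Y,\cJ V)=Y\cdot V$ we obtain
\[
\det(Y,Z)'=\dot z\,G_{11},\qquad\det(Z,Z')=0 .
\]
If $x$ were unbounded, the first identity would give $Z\ne0$ on a half-line on which $x$ is unbounded. By the second, $Z$ has constant direction there. Since $GZ=0$, this contradicts \eqref{eq_nondeg}.

A compact $X\subset(p,q)$ corresponds to a bounded range of $t$, so $\eps D(\ell X)$ is bounded. Now let $X$ contain $p$ or $q$ in its interior, and suppose that $\eps D(\ell X)$ is bounded along a subsequence. On $\ell X$, the second component of $(w_n)$ is then a multiple of the first plus a vector of bounded norm. Restricting to a compact subinterval of $X\cap(p,q)$ shows that the multiple is bounded. So $\ell X$ occupies a bounded range of $t$. This forces $X\subseteq[p,q]$, a contradiction.

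\emph{Step 2: Wronskians vanish at infinity.} For limit pairs $(z,Y)$ and $(\tilde z,\tilde Y)$,
\[
\det(Y,\tilde Y)'=(\tilde z-z)\,Y\cdot G\tilde Y,\qquad\abs{Y\cdot G\tilde Y}\le G_{11}\in L^1(\R).
\]
So $\det(Y,\tilde Y)$ has limits at $\pm\infty$. By \eqref{eq_modulus}, $\abs{Y'}\le\abs zG_{11}^{1/2}$, whence $\abs{Y(t)}^2=O(1+\abs t)$, and likewise for $\tilde Y$. Expanding in the basis $\xi,\cJ\xi$ gives $\abs{\det(Y,\tilde Y)}\le\abs{\xi_1}(\abs Y+\abs{\tilde Y})$, $\Pi$-a.e. Thus $\det(Y,\tilde Y)^2/(1+\abs t)$ is integrable, and both limits are $0$. In particular $\tilde Y=\pm Y$ if $\tilde z=z$, and $\int_\R Y\cdot G\tilde Y=0$ otherwise.

\emph{Step 3: there are at most two energies.} Suppose that $(z_i,Y_i)$, $i=1,2,3$, are limit pairs with distinct $z_i$. For cyclic $(i,j,k)$ put
\[
\gamma_i:=z_k-z_j,\qquad M_i(t):=\int_{-\infty}^tY_j\cdot GY_k=\gamma_i^{-1}\det(Y_j,Y_k).
\]
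The vector $M=(M_1,M_2,M_3)$ vanishes at $\pm\infty$. Consider the nondegenerate form $B(M,\tilde M):=\sum_i\gamma_iM_i\tilde M_i$ on $\R^3$. For $\Pi$-a.e.\ $(t,\xi)$ with $\xi_1\ne0$ we have $y_i:=\xi\cdot Y_i/\xi_1=\pm1$. Put $e:=(y_2y_3,y_3y_1,y_1y_2)$. Then
\[
M'=\int\xi_1^2\,e\,\ud\Pi_t,\qquad B(e,e)=\sum_i\gamma_i=0,\qquad B(M,e)=0 .
\]
The last equation is the identity $\sum\det(Y_j,Y_k)Y_i=0$, valid for any three vectors in $\R^2$, paired with $y_1y_2y_3\,\xi/\xi_1$.

It follows that $B(M,M)$ is constant, hence zero. A nondegenerate form on $\R^3$ does not vanish on any plane, so $M$ is a multiple of $e$. As $e_1e_2e_3=1$, we get
\[
(M_1M_2M_3)'=\abs M^2G_{11}.
\]
Integration over $\R$ shows that $M=0$ a.e.\ on $\{G_{11}>0\}$. Elsewhere $M'=0$, so $M\cdot M'=0$ a.e.\ and $M\equiv0$. Thus $Y_1(t)$ and $Y_2(t)$ are parallel. By \eqref{eq_modulus} they agree up to sign a.e.\ on $\{G_{11}>0\}$. There $\abs{M_3'}=G_{11}>0$, a contradiction. So the limit pairs are as in (I) or (II).

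\emph{Step 4: the shape of the limit.} We claim that $\eps D(\ell X)\to0$ for compact $X\subset(p,q)$, provided in case (II) that $h\notin X$. Consider case (II), and assume by symmetry that $X\subset(p,h)$. Suppose that the claim fails along a subsequence. Then $\det\int G>0$ over some compact interval of $t$ on which $p<x<h$. So, after enlarging $X$ within $(p,h)$, the quantity $\eps D(\ell X)$ is bounded below along the whole sequence.

Pass to a subsequence along which solutions $\psi=u^{E'}$ converge to $(z,Y)$. By Step 3 and \eqref{eq_mass}, on $\ell[p,q]$ every $u^E$ with $E\in K\cap I_{M\eps}$ is within $o(\sqrt\ell)$ of $\pm u$ or $\pm\psi$, uniformly in $E$. Split the sites into two classes according to whether $u_n\psi_n\ge0$. By Step 2, $\ip u\psi_{\ell[p,q]}=o(\ell)$, so each class carries asymptotically half of $\norm u^2_{\ell[p,q]}$.

Let $\Lambda$ and $\Lambda'$ be the parts of $\ell[p,q]$ to the left and to the right of $\ell X$. Since $\Lambda'$ carries more than half of the mass, each class has mass of order $\ell$ in $\Lambda'$. Hence there is $f$, supported on $\Lambda\cup\Lambda'$, which equals $u$ on $\Lambda$, equals a bounded multiple of $u$ on each class in $\Lambda'$, and is orthogonal to $u$ on each class. Then $\ip f{u^E}=o(\ell)$ uniformly on $K\cap I_{M\eps}$. Take $\varphi$ from Lemma \ref{lem_D}(b), with $J_+=\ell X$ and $J_-$ of length $3\ell$. By Lemma \ref{lem_doubling}(a) we may apply \eqref{eq_parseval}, which gives $\ip f\varphi=o(\ell)$. But $\ip f\varphi=\norm u^2_\Lambda$ is of order $\ell$. This proves the claim in case (II). In case (I) the same argument works with a single class.

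In case (II) it follows that $\xi$ has a constant direction $(1,S_\pm)$ on each of the two halves. By \eqref{eq_modulus}, $y_\pm:=(1,S_\pm)\cdot Y$ is constant there and of modulus one. Step 2 gives $y_-+y_+=0$. The second component of $Y$ is therefore
\[
\det(Y_0,Y)=z\int_{-\infty}^tY_0\cdot GY=y_-z\dist(x(t),\{p,q\}).
\]
If $x=h$ on a nontrivial interval, then $\xi_1=0$ and $\xi\cdot Y\ne0$ there, against \eqref{eq_modulus}. So $t_*$ is unique. Evaluating $y_\pm$ at $t_*$ shows that $S_-\ne S_+$.

\emph{Step 5: the masses.} Let $X=[p,q]$ in case (I) and $X=[p,h]$ in case (II). For small $\eta>0$, let $J_\pm$ be the windows of radius $\eta\ell$ about the ends of $\ell X$, and let $\Lambda$ be the window between them. By Step 1 and $S_-\neq S_+$, both $\eps D(J_\pm)$ are bounded below. Apply \eqref{eq_parseval} to $f=u1_\Lambda$ and the corresponding $\varphi$. On $\Lambda$ each relevant $u^E$ is $\pm u+o(\sqrt\ell)$. Letting $\eps\to0$ and then $M\to\infty$ gives
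\[
\abs X+O(\eta)=(\abs X+O(\eta))^2\sigma(\R).
\]
So $\sigma(\R)=1/\abs X$. Together with \eqref{eq_bessel} this determines the masses.
\end{proof}

\begin{prop} \label{prop_scales}
There is a sequence $\delta_k\downarrow0$ with $\sum(\delta_{k+1}/\delta_k)^2<\infty$ such that $\ell_k:=\ell(\delta_k)$ satisfies $\ell_{k+1}/\ell_k\to2$, and $\ell_kN(I_\eps)\to1$ uniformly for $\delta_k\le\eps\le\delta_{k-1}/2$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the closure of $\{\abs{E-E_0}:E\in K\}$. It accumulates at $0$, by (A) and because $N$ has no atoms. Pick $\delta_0>0$ in $\mathcal D$ and set $\delta_{k+1}:=\max(\mathcal D\cap[0,\delta_k/2])$. The set $K\cap I_\eps$ is constant for $\delta_k\le\eps\le\delta_{k-1}/2$, so (A) gives the last assertion.

Every scaling limit along $\eps=\delta_k$ is of type (II) with $\abs z=1$. There is no third energy, so $r_k:=\delta_{k+1}/\delta_k\to0$. Hence $\sigma(\R)=1$, $q-p=2$ and $\ell_k/\ell_{k+1}\to\sigma(\{0\})=1/2$. The set
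\[
K^{(k)}:=K\cap(I_{\delta_{k+1}}\setminus I_{\delta_{k+1}/2})
\]
therefore satisfies $\ell_kN(K^{(k)})\to1/4$.

Let $\osc_k(E)$ be the oscillation of $A_n(E)$ over $\ell_k\le n\le6\ell_k$. We claim that there is $C$ such that for all large $k$,
\begin{equation} \label{eq_kink}
r_k\le C\,\big(\osc_k(E)+\osc_k(E_0)\big)\qquad\text{for all }E\in K^{(k)} .
\end{equation}
Otherwise there are a subsequence and solutions $\psi=u^E$, $E\in K^{(k)}$, for which both oscillations are $o(r_k)$. Form a scaling limit along $\eps=\delta_k$ with $X_0\subset[3,4]$, so that $h\in[2,5]$. Here $z_\eps=(E-E_0)/\delta_k$ satisfies $r_k/2\le\abs{z_\eps}\le r_k$, and we may choose the sign of $\psi$ so that $Y^\eps\to Y_0$.

The quantity $\delta_kD(\ell_k[h-\frac12,h+\frac12])$ is bounded. We may therefore form a second scaling limit, along $\delta_{k+1}$, with base interval $[\frac h2-\frac15,\frac h2+\frac15]$. In that limit $\psi$ has nonzero energy. By the formula for the second component in (II), $W_n(u,\psi)/((E-E_0)\ell_k)$ tends to some $\zeta\ne0$ whenever $n=(h+o(1))\ell_k$.

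Return to the first limit. Let $\alpha\to1$ be the first component of $Y^\eps(t_*)$, and put $Z^\eps:=(Y^\eps-\alpha Y_0)/z_\eps$. We have just shown that $Z^\eps(t_*)\to(0,\zeta)$. By \eqref{eq_ode}, $Z^\eps\to Z$ locally uniformly, where $Z'=\cJ GY_0$. Hence $\xi\cdot Z=\xi_1\zeta S_\pm$ on the two halves. Let $J_-$ and $J_+$ be the adjacent windows of $\lfloor\ell_k/2\rfloor$ sites to the left and to the right of $h\ell_k$. Integrating over their cells,
\[
\frac1{\ell_k}\sum_{n\in J_\pm}(\psi_n^2-\alpha^2u_n^2)
=\int\big(2\alpha z_\eps\,\xi^\eps_1\,(\xi^\eps\cdot Z^\eps)+O(z_\eps^2)\big)\ud t
=z_\eps(\zeta S_\pm+o(1)).
\]
The two right sides differ by a quantity of exact order $r_k$. The two left sides differ by $O(\osc_k(E)+\osc_k(E_0))=o(r_k)$. This contradiction proves \eqref{eq_kink}.

Square \eqref{eq_kink} and average over $K^{(k)}$:
\[
r_k^2\le C'\osc_k(E_0)^2+C'\ell_k\int_{K^{(k)}}\osc_k(E)^2\,\ud N(E).
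\]
We have $\osc_k\le2\sum\beta_i$, summed over the boundedly many $i$ for which $[2^i,2^{i+1}]$ meets $[\ell_k,6\ell_k]$. Each $i$ occurs for boundedly many $k$. For these $i$ and $E\in K^{(k)}$ we have $\ell_k\le2^{i+1}$ and $N([E_0,E])\le6\cdot2^{-i}$. So (D) gives $\sum r_k^2<\infty$.
\end{proof}

It remains to show that the errors in $\ell_{k+1}/\ell_k\to2$ do not accumulate. For this we let $\omega$ vary again.

\begin{proof}[Proof of Theorem \ref{thm_main} {\rm(iii)}]
Fix $E_0$ such that Lemma \ref{lem_typical} applies for a.e.\ $\omega$, and take $\delta_k,\ell_k$ from one such $\omega$. Put $\eps_k:=(\delta_k\delta_{k-1})^{1/2}$, so that $\ell(\eps_k)/\ell_k\to1$. Along $\eps_k$ the measure $\sigma$, which depends only on $N$, is the unit mass at $0$. So for a.e.\ $\omega$ every scaling limit along $\eps_k$ is of type (I), with $q-p=1$.

Fix such an $\omega$ and a subsequence along which $\eps_kD(\ell_kX)$ converges in $[0,\infty]$ for all compact $X$ with rational endpoints. By Lemma \ref{lem_doubling}(c) and Proposition \ref{prop_limit}, a dense subset of $\R$ is covered by intervals $[p,p+1]$ with the following property. The limit is $0$ for $X\subset(p,p+1)$, and it is $\infty$ if $p$ or $p+1$ is interior to $X$. No endpoint of one such interval is interior to another. So these intervals tile $\R$, and their endpoints form a lattice $p+\Z$.

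Call $n\in\Z$ a \emph{$k$-cut} if $\eps_kD([n,n+\ell_k/10])>1$ and this inequality fails for every $n'\in(n,n+\ell_k/2]$ in place of $n$. The $k$-cuts form a stationary, $\ell_k/2$-separated set. Along the subsequence above, the $k$-cuts divided by $\ell_k$ converge locally to $p+\Z$. Since $\eps_{k+1}<\eps_k$, any limit of the $(k+1)$-cuts divided by $\ell_k$ is a lattice of step $2$ contained in $p+\Z$. Hence a.s.\ the following holds for all large $k$.
\begin{itemize}
\item[$(*_k)$] There is $p$ such that, in $[-20\ell_k,20\ell_k]$, every $k$-cut is within $\ell_k/100$ of a point of $\ell_k(p+\Z)$ and conversely, and the same holds for the $(k+1)$-cuts and $\ell_k(p+2\Z)$.
\end{itemize}
Choose a large $k_0$ for which the stationary set
\[
\Gamma:=\{n:T^n\omega\text{ satisfies }(*_k)\text{ for all }k\ge k_0\}
\]
has positive density. Call a gap between consecutive points of $\Gamma$ \emph{$k$-long} if it is longer than $\ell_k$. Let $m_k$ be the number of $k$-long gaps per unit length, and let $g_k$ be the density of the $k$-cuts lying outside these gaps. Both are a.s.\ constant.

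The gaps are disjoint and $\sum_{k:\,\ell_k<s}\ell_k=O(s)$, so $\sum_km_k\ell_k<\infty$. For fixed $R$, a.s.\ the interval $[0,R\ell_k]$ eventually meets no $k$-long gap and contains $R+O(1)$ $k$-cuts. Bounded convergence, followed by $R\to\infty$, gives $g_k\ell_k\to1$.

Outside the $k$-long gaps every point is within $\ell_k/2$ of $\Gamma$. There, by $(*_k)$, the $(k+1)$-cuts match every second $k$-cut, with an error $O(1)$ for each stretch between $k$-long gaps. A gap that is $k$-long but not $(k+1)$-long contains $O(1)$ $(k+1)$-cuts. Hence $\abs{g_k-2g_{k+1}}=O(m_k)$, and
\[
\sum_k\abs{2g_{k+1}/g_k-1}<\infty .
\]
So $2^kg_k$, and with it $2^k/\ell_k$, has a limit in $(0,\infty)$. By Proposition \ref{prop_scales} this proves \eqref{eq_dyadic} and the first condition in \eqref{eq_adm}. The set $I_{\delta_k}\setminus I_{\delta_{k+1}}$ has $N$-measure of order $2^{-k}$, so the second condition follows from \eqref{eq_thouless}.
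\end{proof}

\section{The converse: Hierarchical examples} \label{sec_converse}

Let $0<r_k\le r_*$ for $k\ge0$, where $r_*$ is a small absolute constant. Put $r_{-1}:=0$ and $\tau_k:=r_0\cdots r_k$. Let $J_0$ be the $1\times1$ zero matrix. Obtain $J_{k+1}$, acting on $\{0,\dots,2^{k+1}-1\}$, from $J_k\oplus J_k$ by adding the link
\begin{equation} \label{eq_link}
\frac1{1-\tau_k^2}\begin{pmatrix}-\tau_k^2&\tau_k\\ \tau_k&-\tau_k^2\end{pmatrix}
\end{equation}
on the two middle sites. For a word $w=s_0s_1\cdots$ in the letters $\pm1$, let $w|i$ be its prefix of length $i$.

\begin{lemma} \label{lem_hier}
The eigenvalues of $J_k$ are simple and its unit eigenvectors vanish nowhere. They can be labeled $\lambda_w,\phi_w$, $w\in\{\pm1\}^k$, so that with $\Delta_w:=\tau_k\phi_w(0)^2$ and $s=\pm1$,
\begin{align}
\lambda_{ws}&=\lambda_w+s\Delta_w(1+O(r_k)), \label{eq_ev}\\
\sqrt2\,\abs{\phi_{ws}(n)}&=\abs{\phi_w(n\bmod2^k)}\big(1+\tfrac14s\,\theta_{w,n}r_k+O(r_k^2+r_{k-1}r_k)\big). \label{eq_ef}
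\end{align}
The constants are absolute, and $\theta_{w,n}\in\{0,\pm1\}$ depends neither on $s$ nor on $(r_i)$.
\end{lemma}

\begin{proof}
The case $k=0$ is explicit, with $\theta=0$. Assume that at all steps $i<k$ the last factors in \eqref{eq_ev} and \eqref{eq_ef} are within $11r_i$ of $1$. Then
\begin{equation} \label{eq_ratio}
\Delta_{w|i+1}/\Delta_{w|i}=\tfrac12r_{i+1}(1+O(r_i)).
\end{equation}
If $w,w'\in\{\pm1\}^k$ first differ in the letter $s_i$, then $\abs{\phi_{w'}(n)/\phi_w(n)}\le2^{k-i}$ and
\begin{equation} \label{eq_gap}
\abs{\lambda_w-\lambda_{w'}}=2\Delta_{w|i}(1+O(r_i+r_{i+1})).
\end{equation}

Each $J_k$ commutes with reflection. On vectors of parity $s$, the matrix $J_{k+1}$ acts as $J_k$ plus the potential $t=s\tau_k/(1+s\tau_k)$ at the last site $l=2^k-1$. For $0<\abs{\lambda-\lambda_w}\le2\Delta_w$ write
\begin{gather*}
(\lambda-J_k)^{-1}(n,l)=\frac{\phi_w(n)\phi_w(l)}{\lambda-\lambda_w}(1+F_n(\lambda)),\\
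F_n(\lambda)=\sum_{w'\ne w}\frac{\phi_{w'}(n)\phi_{w'}(l)}{\phi_w(n)\phi_w(l)}\,\frac{\lambda-\lambda_w}{\lambda-\lambda_{w'}} .
\end{gather*}
The words that first differ from $w$ in $s_i$ contribute at most $8^{k-i}r_{i+1}\cdots r_k$. So $\abs{F_n}\le9r_k$, and the terms with $i\le k-2$ total $O(r_{k-1}r_k)$.

The eigenvalue equation reads $\lambda-\lambda_w=t\phi_w(l)^2(1+F_l(\lambda))$. By the intermediate value theorem it has a solution $\lambda_{ws}$ satisfying \eqref{eq_ev} with relative error at most $11r_k$. These $2^{k+1}$ numbers are distinct. On the left half, the eigenvector is proportional to $\phi_w(n)(1+F_n(\lambda_{ws}))$. This vector has norm $1+O(r_k^2)$, because $\phi_wF$ is orthogonal to $\phi_w$. The right half follows by reflection, and the induction closes.

For the single word $w'$ with $i=k-1$, the first fraction in $F_n(\lambda_{ws})$ is $\pm1+O(r_{k-1})$. By \eqref{eq_ratio} and \eqref{eq_gap}, the second is $\pm\frac14sr_k(1+O(r_{k-1}+r_k))$. The two signs do not depend on $s$, and by continuity they do not depend on $(r_i)$. This gives \eqref{eq_ef}.
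\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
(a) Take $r_0=r_*$ and $r_k=\min\{r_*,2\delta_k/\delta_{k-1}\}$. Then $\sum r_k^2<\infty$, and $\tau_k$ is a constant multiple of $2^k\delta_k$ for large $k$. Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let $T\omega=\omega+1$. Put $\tau(\omega):=\tau_k$ if $\omega$ ends in exactly $k$ ones, and $\tau(-1):=0$. Define
\[
a:=\frac\tau{1-\tau^2},\qquad b(\omega):=-(\tau a)(\omega)-(\tau a)(\omega-1).
\]
These functions are continuous, so the family is limit-periodic. The second condition in \eqref{eq_adm} gives $\log a\in L^1$. Deleting all links of index at least $k$ leaves a direct sum of copies of $J_k$, and these operators converge in norm to $H_\omega$. So $\mu^{00}_\omega$ is the weak limit of the measures $\mu_k$ with mass $\phi_w(n)^2$ at $\lambda_w$, where $n=\omega\bmod2^k$. Likewise $N$ is the limit of the measures $N_k$ with mass $2^{-k}$ at each $\lambda_w$.

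Regard the letters as independent fair signs. By \eqref{eq_ef},
\begin{equation} \label{eq_mart}
\log\big(2^k\phi_w(n)^2\big)=\frac12\sum_{i<k}s_i\theta_ir_i+O(1),
\end{equation}
where $\theta_i\in\{0,\pm1\}$ depends only on $n$ and $w|i$. By successive conditioning and $\cosh y\le e^{y^2/2}$, each real moment of $2^k\phi_w(n)^2$ is bounded uniformly in $k$ and $n$. For continuous $f$, Cauchy--Schwarz now gives
\begin{equation} \label{eq_equiv}
\Big(\int f\,\ud\mu_k\Big)^2\le C\int f^2\ud N_k,\qquad\Big(\int f\,\ud N_k\Big)^2\le C\int f^2\ud\mu_k .
\end{equation}
These inequalities pass to the limit and then to bounded Borel $f$. So $\mu^{00}_\omega$ is equivalent to $N$ for every $\omega$.

The measure $N$ is the law of $\lambda_w:=\lim_k\lambda_{w|k}$ for an infinite random word $w$. It has no atoms, and its support is covered by $2^k$ intervals of length $O(\tau_k)$. So it is singular continuous. By \eqref{eq_ef} and martingale convergence, $2^k\phi_{w|k}(0)^2$ has a.s.\ a positive finite limit. Thus $2\Delta_{w|k}/\delta_k\to\kappa(w)\in(0,\infty)$. By \eqref{eq_gap}, for large $k$ and $2\kappa\delta_k\le\eps\le\kappa\delta_{k-1}/2$, the interval $I_\eps(\lambda_w)$ contains exactly the $\lambda_{w'}$ with $w'|k=w|k$. Its measure is $2^{-k}$.

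(b) Fix $\gamma'\in(1/2,\gamma)$ and a small compact interval $X$ centered at $1/2$ on which $1/2<\gamma'\log_2(1/x)<\gamma$. For a large integer $i_0$ put
\[
d_k:=\sum_{i=0}^k\lceil\gamma'\log_2(i+i_0)\rceil,\qquad\tau_k(x):=x^{d_k}\quad(x\in X).
\]
Then $r_k(x)$ is comparable to $(k+i_0)^{-\gamma'\log_2(1/x)}$, and $\sum_k\sup_Xr_k^2<\infty$. By the choice of $i_0$, the quantities $r_k(x)$, $\norm{J_k(x)}$ and $\norm{\partial_xJ_k(x)}$ are as small as we wish, uniformly in $k$ and $x$.

Form the tower over the $2$-adic odometer with height $d_k$ above the points ending in exactly $k$ ones. It is ergodic and has finite measure, which we normalize. Let the potential be $3/2$ on the base, whose sites we call wells, and $0$ elsewhere.

Let $E=x+1/x$. Between two wells at $0$ and $d$, with $\tau=x^d$, a solution is
\begin{equation} \label{eq_barrier}
\psi_j=\frac{(x^j-x^{2d-j})\psi_0+(x^{d-j}-x^{d+j})\psi_d}{1-\tau^2}.
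\end{equation}
In particular $\psi_1=x\psi_0+(x^{-1}-x)(\tau\psi_d-\tau^2\psi_0)/(1-\tau^2)$; compare \eqref{eq_link}. Consider the whole-line operator that retains only one dyadic block of $2^k$ wells. It has the eigenvalue $E$ exactly when
\[
g(x):=1-\frac{3x}{2(1-x^2)}
\]
is an eigenvalue of $J_k(x)$. The values of the eigenfunction at the wells form the corresponding eigenvector, and by \eqref{eq_barrier} the two have comparable norms.

We have $g(1/2)=0$ and $g'<-1$. The $\lambda_w(x)$ are ordered lexicographically, so they are small and have small Lipschitz constants. Hence $g(x)=\lambda_w(x)$ has a unique solution $x_w\in X$, and it lies in the middle half of $X$. For any two words, $\abs{x_w-x_{w'}}$ is comparable to $\abs{\lambda_w(x_w)-\lambda_{w'}(x_w)}$. In particular $\abs{x_w-x_{w|i}}=O(2^{-i})$, so $r_i(x_w)=r_i(x_{w|i})+O(2^{-i})$. Thus \eqref{eq_mart} holds at $x=x_w$ with $r_i(x_{w|i})$ in place of $r_i$. This coefficient depends only on $w|i$, so the moment bounds and \eqref{eq_equiv} persist.

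Let $\nu$ be the law of $E_w:=x_w+1/x_w$ for an infinite random word, and let $U$ be the interior of $\{x+1/x:x\in X\}$. For a.e.\ $\omega$, the block operators containing a given well converge strongly to $H_\omega$. So on $U$ the spectral measure of every well is equivalent to $\nu$. By \eqref{eq_barrier}, that of any other site is dominated on $U$ by those of the two neighboring wells. Therefore $\mu_\omega|_U$ and $N|_U$ are equivalent to $\nu$. As in (a), $\nu$ is singular, so $\nu(\fS)=1$ by Theorem \ref{thm_main}(i).

For $\nu$-a.e.\ $E_w$, the ratio $N(I_\eps(E_w))/\nu(I_\eps(E_w))$ has a positive finite limit. By \eqref{eq_gap}, $\nu(I_\eps(E_w))=2^{-k}$ for $C\Delta_{w|k}(x_w)\le\eps\le\Delta_{w|k-1}(x_w)/C$. So the scales at $E_w$ agree with $\Delta_{w|k}(x_w)$ up to bounded factors and a shift of index. By \eqref{eq_ratio} their ratios are comparable to $r_k(x_w)$, and so exceed $k^{-\gamma}$ for large $k$.
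\end{proof}

\section{An application: The optimal continuity condition} \label{sec_appl}

We say that mutual singularity holds on a set if the restrictions of $\mu_{\omega,s}$ and $\mu_{\omega',s}$ to it are mutually singular for a.e.\ $(\omega,\omega')$.

\begin{theorem} \label{thm_test}
{\rm(a)} For every family \eqref{eq_H}, mutual singularity holds on the set of $E$ satisfying \eqref{eq_log4}. This becomes false if ``$>$'' is replaced by ``$\ge$''. For Schr\"odinger operators it becomes false if $\log4$ is replaced by a smaller constant.

{\rm(b)} Let $h_k\downarrow0$, with $h_0=1$ and $h_k/h_{k-1}$ nonincreasing. Mutual singularity holds on $\{E:N(I_{h_k}(E))=O(2^{-k})\}$ for every family \eqref{eq_H} if and only if
\[
\sum_{k\ge1}h_k^{2/k}=\infty .
\]
\end{theorem}

\begin{proof}
(a) Let $E\in\fS$. The inequality of arithmetic and geometric means and \eqref{eq_adm} give $\delta_k\le\delta_0(C/k)^{k/2}$. For $2\delta_{k+1}\le\eps\le2\delta_k$ we therefore have
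\[
\log\frac1{N(I_\eps(E))}\le k\log2+O(1),\qquad\frac{\log(1/\eps)}{\log\log(1/\eps)}\ge\Big(\frac12-o(1)\Big)k .
\]
So \eqref{eq_log4} fails on $\fS$, and Theorem \ref{thm_main}(i) applies.

Conversely, if $\log(1/\delta_k)\le(\gamma+o(1))k\log k$, then $\eps=2\delta_k$ shows that the upper limit in \eqref{eq_log4} is at least $\gamma^{-1}\log2$. For Jacobi operators use Theorem \ref{thm_converse}(a) with $\delta_{k+1}/\delta_k=1/(\sqrt k\log k)$, for which $\gamma=1/2$. For Schr\"odinger operators use Theorem \ref{thm_converse}(b) with $\gamma$ close to $1/2$.

(b) Suppose that some $E\in\fS$ lies in the given set. By \eqref{eq_dyadic} there is $k_0$ with $h_k\le\delta_{k-k_0}$ for large $k$. Carleman's inequality $\sum(c_1\cdots c_k)^{1/k}\le e\sum c_k$, applied to the squared ratios of the shifted sequence, gives $\sum h_k^{2/k}<\infty$. So if the series diverges, the set misses $\fS$.

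If the series converges, then so does $\sum(h_k/h_{k-1})^2$, because $h_k/h_{k-1}\le h_k^{1/k}$. Put $\delta_0=1$ and $\delta_k/\delta_{k-1}=\max\{h_k/h_{k-1},1/k\}$. This sequence is admissible and $\delta_k\ge h_k$. For the family of Theorem \ref{thm_converse}(a), the given set then carries $N$, and mutual singularity fails on it.
\end{proof}

\end{document}
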